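\documentclass[10pt]{scrartcl}

\usepackage{amsmath, amssymb, amsthm, mathtools, fullpage}
\usepackage{natbib}
\setcitestyle{round}
\usepackage{hyperref}

\newcommand*{\ppara}[1]{\noindent\textbf{\textsf{#1}}\,\,}
\newcommand*{\defeq}{\coloneqq}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\rd}{\mathrm{d}}
\newcommand*{\dH}{d_{\mathrm{H}}}
\newcommand*{\Stable}{\mathcal{S}}
\newcommand*{\UU}{\mathcal{U}}
\newcommand*{\YY}{\mathcal{Y}}
\newcommand*{\ggamma}{\underline{\gamma}}
\newcommand*{\ddelta}{\underline{\delta}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

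\title{A short proof of Hellinger well-posedness for Bayesian inverse problems with heavy-tailed stable priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\ppara{Abstract:}
Sullivan (\textit{Inverse Probl.\ Imaging} 11:857--874, 2017) proved that Bayesian posteriors on quasi-Banach spaces are Lipschitz in the Hellinger metric with respect to the data and the misfit, under hypotheses that admit heavy-tailed priors.
This article derives that theorem, in full and with explicit constants, from a one-line lower bound on the Hellinger affinity.
The error is not split into parts, and the Hellinger bound needs no comparison of the two normalising constants.
The accompanying theorems on stable random series are also given a single short proof, which uses neither independence nor the three series theorem.
For one range of parameters the published series theorems are false; a counterexample and the sharp replacement hypothesis are given.
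\smallskip

\ppara{Keywords:} Bayesian inverse problems, Hellinger affinity, quasi-Banach spaces, random series, stable distribution, well-posedness
\smallskip

\ppara{2020 Mathematics Subject Classification:} 65J22 (60B11, 60E07, 62F15)
\end{abstract}

\section{Introduction}
\label{sec:intro}

A Bayesian inverse problem (BIP) is solved by a probability measure, the posterior, and it is called well-posed when that measure exists and responds in a controlled way to errors in the data and in the model.
Lipschitz estimates of this kind in the Hellinger metric $\dH$ were established on function spaces by \citet{Stuart:2010} and developed by \citet{DashtiStuart:2017} and \citet{Hosseini:2017}; \citet{Latz:2020} obtained continuity, without a rate, under weaker hypotheses.
The main theorem of \citet[Theorem 4.4, with its companion Theorem 4.6]{Sullivan:2017a} gives such Lipschitz estimates on quasi-Banach spaces under a single integrability condition, which is mild enough for priors that have no mean.

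The usual proof goes back to \citet{Stuart:2010}.
Given misfits $\Phi, \Phi'$ with normalising constants $Z, Z'$, one adds and subtracts the mismatched quotient $e^{-\Phi'/2} / \sqrt{Z}$.
This leaves two errors, one from the likelihoods and one from the constants.
The second is handled by estimating $|Z - Z'|$ and then transferring that estimate to $Z^{-1/2}$.
\citet{Sullivan:2017a}, \citet[Theorem 5]{Sprungk:2020} and \citet[Chapter 1]{SanzAlonso:2023} all proceed in this way.
The shortest version known to the present author works in $L^{2}$ of the prior, where the second error can be reduced to the first by the reverse triangle inequality; see \citet[Lemma A.2]{CuiTong:2022} and \citet[Lemma 3.11]{WestermannZech:2023}.
It still has two errors, and a further estimate is needed to pass from square roots of likelihoods to misfits.
\citet[Proposition 4.1]{CvetkovicLie:2025} instead absorb the constants into the misfits, which leaves $\log (Z' / Z)$ in the bound, to be estimated afterwards.

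The second error need not arise at all.
In the Hellinger affinity the constants appear only through their geometric mean $\sqrt{Z Z'}$, and they appear in the denominator.
Replacing the geometric mean by the arithmetic mean therefore gives a lower bound, and that bound is simply an average of $1 / \cosh((\Phi - \Phi') / 2)$.
It follows at once that the posteriors $\mu, \mu'$ obtained from a prior $\mu_{0}$ satisfy
\begin{equation}
	\label{eq:intro}
	\dH(\mu, \mu') \leq \tfrac{1}{2} \| \Phi - \Phi' \|_{L^{2}(\nu)} ,
	\qquad
	\rd \nu \defeq \frac{e^{-\Phi} + e^{-\Phi'}}{Z + Z'} \, \rd \mu_{0} .
\end{equation}
The constant $\frac{1}{2}$ is optimal, and the well-posedness theorems follow by substituting their hypotheses into \eqref{eq:intro}.
The step from the geometric to the arithmetic mean is elementary, and is a close relative of the inequality of \citet{DunklWilliams:1964} for normalised vectors in an inner product space.
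The contribution here is its use to bypass the standard argument.

Section \ref{sec:notation} fixes notation.
The other two sections treat the two halves of \citet{Sullivan:2017a}, and their proofs are independent of each other and of that article.\footnote{Results of \citet{Sullivan:2017a} are numbered as in arXiv:1605.05898.}

Section \ref{sec:series} concerns the construction of $\alpha$-stable priors as random series in a basis that embeds $\ell^{q}$ into the parameter space.
One moment bound gives almost sure convergence and convergence in $p$th mean together.
For $q \geq \alpha$ this recovers the convergence and finite-moment assertions of \citet[Theorems 3.4 and 3.8]{Sullivan:2017a}.
For $q < \alpha$ those assertions are false as printed, and they are proved here under the necessary correction.

Section \ref{sec:BIP} proves \eqref{eq:intro} and deduces the main theorem.

\section{Background and notation}
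\label{sec:notation}

\subsection{General notation}

Throughout, $\UU$ and $\YY$ are real separable quasi-Banach spaces with their Borel $\sigma$-algebras.
The quasi-norm of $\UU$ is taken to be Borel measurable, as is implicit whenever a function of $\| u \|_{\UU}$ is integrated.
We write $\R_{+} \defeq [0, \infty)$ and adopt the convention $0 \log 0 = 0$.

If probability measures $\mu, \mu'$ have densities $\rho, \rho'$ with respect to a measure $\lambda$, then their Hellinger distance is given by $\dH(\mu, \mu')^{2} \defeq \int (\sqrt{\rho} - \sqrt{\rho'})^{2} \, \rd \lambda$.
Expanding the square expresses it through the \textbf{affinity} $\int \sqrt{\rho \rho'} \, \rd \lambda$:
\begin{equation}
	\label{eq:affinity}
	1 - \tfrac{1}{2} \dH(\mu, \mu')^{2} = \int \sqrt{\rho \rho'} \, \rd \lambda .
\end{equation}

\subsection{Bayesian inverse problems}

A BIP is specified by a Borel probability measure $\mu_{0}$ on $\UU$, the prior, and a function $\Phi \colon \UU \times \YY \to \R$, the misfit.
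For data $y \in \YY$, the posterior $\mu^{y}$ is defined by
\begin{equation}
	\label{eq:Bayes}
	\frac{\rd \mu^{y}}{\rd \mu_{0}}(u) = \frac{e^{-\Phi(u; y)}}{Z(y)} ,
	\qquad
	Z(y) \defeq \int_{\UU} e^{-\Phi(u; y)} \, \rd \mu_{0}(u) ,
\end{equation}
provided that $0 < Z(y) < \infty$.
The posterior for an approximate misfit $\Phi_{N}$ is denoted $\mu^{y}_{N}$.

\subsection{Stable distributions}

Let $0 < \alpha < 2$, $|\beta| \leq 1$, $\gamma \geq 0$ and $\delta \in \R$.
In Parametrisation 0 of \citet{Nolan:2020}, the stable law $\Stable(\alpha, \beta, \gamma, \delta; 0)$ has characteristic function $t \mapsto e^{i \delta t} \varphi(\gamma t)$, where
\begin{equation}
	\label{eq:cf}
	\varphi(t) \defeq \exp \bigl( - |t|^{\alpha} - i \beta \omega(t) \bigr) ,
	\qquad
	\omega(t) \defeq
	\begin{cases}
		(\tan \frac{\pi \alpha}{2}) (\sgn t) ( |t| - |t|^{\alpha} ) , & \text{if $\alpha \neq 1$,} \\
		\frac{2}{\pi} t \log |t| , & \text{if $\alpha = 1$.}
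	\end{cases}
\end{equation}
Only one property of these laws is needed, namely the following tail bound.
Its proof is the textbook truncation inequality \citep[Chapter 5]{Kallenberg:2002}, and is included to show that the constant does not depend on $\beta$.

\begin{lemma}[Tail bound]
	\label{lem:tail}
	There is a constant $K \geq 1$, depending only on $\alpha$, such that $x \sim \Stable(\alpha, \beta, \gamma, 0; 0)$ satisfies $\PP [ |x| > \tau ] \leq K (\gamma / \tau)^{\alpha}$ for all $\tau > 0$.
\end{lemma}

\begin{proof}
	By \eqref{eq:cf}, $\omega(t)^{2} \leq c_{\alpha} |t|^{\alpha}$ for $|t| \leq 1$.
	Since $1 - \operatorname{Re} \varphi(t) \leq \min \{ 2, |t|^{\alpha} + \frac{1}{2} \omega(t)^{2} \}$, it follows that $1 - \operatorname{Re} \varphi(t) \leq L |t|^{\alpha}$ for all $t \in \R$, where $L \defeq 2 + c_{\alpha}$.
	The function $v \mapsto \int_{0}^{1} (1 - \cos s v) \, \rd s = 1 - v^{-1} \sin v$ is non-negative, and is at least $\frac{1}{2}$ for $|v| \geq 2$.
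	Evaluating it at $v = 2 x / \tau$ and taking expectations gives
	\[
		\PP [ |x| > \tau ] \leq 2 \int_{0}^{1} \bigl( 1 - \operatorname{Re} \varphi(2 \gamma s / \tau) \bigr) \, \rd s \leq 2 L (2 \gamma / \tau)^{\alpha} . \qedhere
	\]
\end{proof}

\section{Stable random series in quasi-Banach spaces}
\label{sec:series}

The priors of interest are the laws of series $\sum_{n \in \N} u_{n} \psi_{n}$ with stable coefficients.
The vectors $\psi_{n} \in \UU$ enter only through the following condition, taken from \citet[Assumption 3.3]{Sullivan:2017a}.

\begin{assumption}
	\label{ass:basis}
	There are $q, C_{\psi} \in (0, \infty)$ such that, for each $\underline{v} = (v_{n})_{n \in \N} \in \ell^{q}$, the series $\sum_{n} v_{n} \psi_{n}$ converges in $\UU$ and $\| \sum_{n} v_{n} \psi_{n} \|_{\UU} \leq C_{\psi} \| \underline{v} \|_{\ell^{q}}$.
\end{assumption}

The question is thus when a stable sequence lies in $\ell^{q}$.
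For independent symmetric coefficients the three cases below are classical and are usually credited to L.~Schwartz; see \citet{Linde:1986} for that theory.
Truncating non-negative summands at $1$ is likewise a standard device \citep[Chapter 4]{Kallenberg:2002}.
Applied at every scale $t$, it yields the moments as well as the convergence.

\begin{theorem}[Convergence and moments]
	\label{thm:series}
	Let Assumption \ref{ass:basis} hold, let $0 < \alpha < 2$, and let $u_{n} \sim \Stable(\alpha, \beta_{n}, \gamma_{n}, \delta_{n}; 0)$ for $n \in \N$, not necessarily independent.
	Suppose that $\ddelta = (\delta_{n})_{n \in \N} \in \ell^{q}$ and that $\ggamma = (\gamma_{n})_{n \in \N}$ satisfies
	\begin{equation}
		\label{eq:scales}
		\begin{cases}
			\sum_{n} \gamma_{n}^{\alpha} < \infty , & \text{if $q > \alpha$,} \\
			\sum_{n} \gamma_{n}^{\alpha} ( 1 + | \log \gamma_{n} | ) < \infty , & \text{if $q = \alpha$,} \\
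			\sum_{n} \gamma_{n}^{q} < \infty , & \text{if $q < \alpha$.}
		\end{cases}
	\end{equation}
	Then $u \defeq \sum_{n} u_{n} \psi_{n}$ converges in $\UU$ almost surely and in $p$th mean for every $0 < p < \alpha$.
	In particular, $\E [ \| u \|_{\UU}^{p} ] < \infty$ for all such $p$.
\end{theorem}

\begin{proof}
	Put $x_{n} \defeq u_{n} - \delta_{n}$ and $W \defeq ( \sum_{n} |x_{n}|^{q} )^{1/q} \in [0, \infty]$.
	It suffices to show that $\E [ W^{p} ] < \infty$ for $0 < p < \alpha$.
	Indeed, $\| (u_{n})_{n \in \N} \|_{\ell^{q}}$ then has a finite $p$th moment, so the series converges almost surely by Assumption \ref{ass:basis}.
	The remainder after $N$ terms has quasi-norm at most $C_{\psi} \| (u_{n})_{n > N} \|_{\ell^{q}}$, which tends to $0$ in $p$th mean by dominated convergence.

	Suppose that $q \geq \alpha$.
	For $t > 0$, put $a_{n} \defeq (\gamma_{n} / t)^{\alpha}$.
	By Markov's inequality, the subadditivity of $\min \{ 1, \cdot \}$ on $\R_{+}$, and Lemma \ref{lem:tail},
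	\begin{equation}
		\label{eq:W_tail}
		\PP [ W > t ]
		\leq \sum_{n} \E \bigl[ \min \{ 1, |x_{n} / t|^{q} \} \bigr]
		= \sum_{n} \int_{0}^{1} \PP \bigl[ |x_{n}| > t s^{1/q} \bigr] \, \rd s
		\leq K \sum_{n} \int_{0}^{1} \min \{ 1, a_{n} s^{-\alpha / q} \} \, \rd s .
	\end{equation}
	The last integral is at most $a_{n} q / (q - \alpha)$ if $q > \alpha$, and at most $a_{n} (1 + | \log a_{n} |)$ if $q = \alpha$.
	In both cases \eqref{eq:scales} gives $\PP [ W > t ] = O( t^{-\alpha} \log t )$ as $t \to \infty$, and so $\E [ W^{p} ] < \infty$.

	Suppose that $q < \alpha$.
	It is enough to consider $q \leq p < \alpha$.
	Integrating Lemma \ref{lem:tail} gives $\E [ |x_{n}|^{p} ] \leq c \gamma_{n}^{p}$ with $c \defeq 1 + K p / (\alpha - p)$.
	Minkowski's inequality in $L^{p/q}$ now yields $\E [ W^{p} ]^{q/p} \leq c^{q/p} \sum_{n} \gamma_{n}^{q} < \infty$.
\end{proof}

For $q \geq \alpha$, condition \eqref{eq:scales} is exactly the hypothesis on $\ggamma$ in \citet[Theorems 3.4 and 3.8]{Sullivan:2017a}.
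For $q < \alpha$, those theorems, and their restatement in \citet{Sullivan:2017b}, ask only that $\ggamma \in \ell^{\alpha}$, together with $\sum_{n} \gamma_{n}^{\alpha} | \log \gamma_{n} | < \infty$ when $\alpha = 2 q$.
That is not enough.

\begin{example}[Necessity of $\ggamma \in \ell^{q}$]
	\label{eg:counter}
	Let $q < \alpha$, let $\UU = \ell^{q}$ with its standard basis, and let $u_{n} \sim \Stable(\alpha, 0, \gamma_{n}, 0; 0)$ be independent with $\ggamma \notin \ell^{q}$.
	Let $\xi \sim \Stable(\alpha, 0, 1, 0; 0)$ and $c \defeq \E [ 1 - e^{-|\xi|^{q}} ] \in (0, 1)$.
	Concavity and monotonicity give $1 - e^{-\lambda x} \geq \min \{ 1, \lambda \} (1 - e^{-x})$ for $\lambda, x \geq 0$, so
	\[
		\E \Bigl[ \exp \Bigl( - \sum_{n} |u_{n}|^{q} \Bigr) \Bigr]
		= \prod_{n} \E \bigl[ e^{- \gamma_{n}^{q} |\xi|^{q}} \bigr]
		\leq \prod_{n} \bigl( 1 - c \min \{ 1, \gamma_{n}^{q} \} \bigr) = 0 .
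	\]
	Hence the series diverges in $\UU$ almost surely, and the third line of \eqref{eq:scales} cannot be weakened.
	The choice $\gamma_{n} = n^{-1/q}$ meets the published hypotheses; a concrete instance is $\UU = \ell^{1}$, $\alpha = \frac{3}{2}$, $\gamma_{n} = 1/n$.
	The published proof bounds the truncated $q$th moment of $u_{n}$ by a multiple of $\gamma_{n}^{\alpha}$, whereas for $q < \alpha$ it has order $\gamma_{n}^{q}$.
\end{example}

\begin{remark}
	\citet[Theorem 3.8]{Sullivan:2017a} writes the moment bound as $\E [ \| u \|_{\UU}^{p} ] \leq C \| \ggamma \|_{\ell^{\alpha}} + C \| \ddelta \|_{\ell^{q}}$.
	Rescaling $u$ shows that $C$ must depend on $(\ggamma, \ddelta)$ when $p \neq 1$, and the bound then amounts to finiteness.
	For $q > \alpha$, integrating \eqref{eq:W_tail} gives the homogeneous form $\E [ \| u \|_{\UU}^{p} ] \leq C ( \| \ggamma \|_{\ell^{\alpha}}^{p} + \| \ddelta \|_{\ell^{q}}^{p} )$, with $C$ depending only on $\alpha$, $p$, $q$ and $C_{\psi}$.
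\end{remark}

\section{Well-posedness via the Hellinger affinity}
\label{sec:BIP}

In this section $\mu_{0}$ is an arbitrary Borel probability measure on $\UU$, and $\E$ denotes integration over $u \sim \mu_{0}$.
The hypotheses are those of \citet[Assumption 4.1]{Sullivan:2017a}, except that continuity in $y$ is omitted from (A0) because it is not used.

\begin{assumption}
	\label{ass:misfit}
	For each $r > 0$ there are a constant $M_{0, r} \in \R$ and measurable functions $M_{1, r} \colon \R_{+} \to \R$ and $M_{2, r}, M_{3, r} \colon \R_{+} \to \R_{+}$ such that, for $u \in \UU$ and $\| y \|_{\YY}, \| y' \|_{\YY} < r$:
	\begin{itemize}
		\item[(A0)] $\Phi(\cdot \, ; y)$ is measurable, and $| \Phi(u; y) | \leq M_{0, r}$ if $\| u \|_{\UU} < r$;
		\item[(A1)] $\Phi(u; y) \geq M_{1, r}( \| u \|_{\UU} )$;
		\item[(A2)] $| \Phi(u; y) - \Phi(u; y') | \leq \exp ( M_{2, r}( \| u \|_{\UU} ) ) \| y - y' \|_{\YY}$;
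		\item[(A3)] $| \Phi(u; y) - \Phi_{N}(u; y) | \leq \exp ( M_{3, r}( \| u \|_{\UU} ) ) \Psi(N)$ for all $N \in \N$.
	\end{itemize}
	In (A3), $\Psi \colon \N \to \R_{+}$ is a given rate, and each $\Phi_{N}$ satisfies (A0) and (A1) with the same $M_{0, r}$ and $M_{1, r}$ as $\Phi$.
\end{assumption}

Fix $r > 0$ and abbreviate $M_{i, r}( \| u \|_{\UU} )$ to $M_{i}$ for $i = 1, 2, 3$.
Balls about the origin exhaust $\UU$, so we may fix $R \geq r$ with $\mu_{0} ( \| u \|_{\UU} < R ) > 0$.
Set
\[
	z \defeq e^{-M_{0, R}} \mu_{0} \bigl( \| u \|_{\UU} < R \bigr) > 0 ,
	\qquad
	S_{1, r} \defeq \E \bigl[ e^{-M_{1}} \bigr] ,
	\qquad
	S_{1, i, r} \defeq \E \bigl[ e^{2 M_{i} - M_{1}} \bigr] \quad (i = 2, 3) .
\]
Since $M_{2}, M_{3} \geq 0$, finiteness of either $S_{1, i, r}$ implies that of $S_{1, r}$.
Existence of the posterior is routine, and is proved as in \citet[Theorem 4.3]{Sullivan:2017a}.

\begin{theorem}[Existence of the posterior]
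	\label{thm:exists}
	Assume \textup{(A0)}, \textup{(A1)} and $S_{1, r} < \infty$.
	If $\| y \|_{\YY} < r$, then $z \leq Z(y) \leq S_{1, r}$, and \eqref{eq:Bayes} defines a Radon probability measure $\mu^{y}$ on $\UU$.
\end{theorem}

\begin{proof}
	The upper bound follows from (A1), and the lower bound from (A0) on the ball of radius $R$.
	The space $\UU$ is completely metrisable by the Aoki--Rolewicz theorem \citep[Chapter 1]{KaltonPeckRoberts:1984}, and every finite Borel measure on a complete separable metric space is Radon \citep[Theorem 12.7]{AliprantisBorder:2006}.
\end{proof}

The next lemma, which is \eqref{eq:intro}, contains the whole of the stability argument.

\begin{lemma}[Comparison of two posteriors]
	\label{lem:key}
	Let $\Phi, \Phi' \colon \UU \to \R$ be measurable, with $Z \defeq \E [ e^{-\Phi} ]$ and $Z' \defeq \E [ e^{-\Phi'} ]$ finite, and let $\mu, \mu'$ have $\mu_{0}$-densities $e^{-\Phi} / Z$ and $e^{-\Phi'} / Z'$.
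	Put $m \defeq \frac{1}{2} ( e^{-\Phi} + e^{-\Phi'} )$ and $h \defeq \Phi - \Phi'$.
	Then
	\[
		\dH(\mu, \mu')^{2} \leq \frac{\E [ m h^{2} ]}{4 \, \E [ m ]}
		\qquad \text{and} \qquad
		| Z - Z' | \leq \E [ m |h| ] .
	\]
\end{lemma}

\begin{proof}
	We have $\sqrt{Z Z'} \leq \frac{1}{2} (Z + Z') = \E [ m ]$ and $1 / \cosh x \geq e^{-x^{2} / 2} \geq 1 - x^{2} / 2$.
	Hence, by \eqref{eq:affinity},
	\[
		1 - \tfrac{1}{2} \dH(\mu, \mu')^{2}
		= \frac{\E [ e^{-(\Phi + \Phi') / 2} ]}{\sqrt{Z Z'}}
		= \frac{\E [ m / \cosh (h / 2) ]}{\sqrt{Z Z'}}
		\geq \frac{\E [ m / \cosh (h / 2) ]}{\E [ m ]}
		\geq 1 - \frac{\E [ m h^{2} ]}{8 \, \E [ m ]} .
	\]
	For the second claim, integrate $| e^{-\Phi} - e^{-\Phi'} | = 2 m | \tanh (h / 2) | \leq m |h|$.
\end{proof}

The second claim plays no part in the Hellinger estimates.
It is recorded only because the theorem to be proved also asserts that $Z$ is Lipschitz.

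\begin{theorem}[Stability in the data; {\citealp[Theorem 4.4]{Sullivan:2017a}}]
	\label{thm:data}
	Assume \textup{(A0)--(A2)} and $S_{1, 2, r} < \infty$.
	Then, for $\| y \|_{\YY}, \| y' \|_{\YY} < r$,
	\[
		\dH \bigl( \mu^{y}, \mu^{y'} \bigr) \leq \frac{1}{2} \sqrt{ \frac{S_{1, 2, r}}{z} } \, \| y - y' \|_{\YY}
		\qquad \text{and} \qquad
		| Z(y) - Z(y') | \leq S_{1, 2, r} \| y - y' \|_{\YY} .
	\]
\end{theorem}

\begin{proof}
	Apply Lemma \ref{lem:key} to $\Phi(\cdot \, ; y)$ and $\Phi(\cdot \, ; y')$.
	Here $m \leq e^{-M_{1}}$ by (A1), $|h| \leq e^{M_{2}} \| y - y' \|_{\YY}$ by (A2), and $\E [ m ] \geq z$ by Theorem \ref{thm:exists}.
	For the second bound, use also $e^{M_{2}} \leq e^{2 M_{2}}$.
\end{proof}

\begin{theorem}[Stability in the misfit; {\citealp[Theorem 4.6]{Sullivan:2017a}}]
	\label{thm:misfit}
	Assume \textup{(A0)}, \textup{(A1)}, \textup{(A3)} and $S_{1, 3, r} < \infty$.
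	Then, for $\| y \|_{\YY} < r$ and $N \in \N$,
	\[
		\dH \bigl( \mu^{y}, \mu^{y}_{N} \bigr) \leq \frac{1}{2} \sqrt{ \frac{S_{1, 3, r}}{z} } \, \Psi(N) .
	\]
\end{theorem}

\begin{proof}
	Apply Lemma \ref{lem:key} to $\Phi(\cdot \, ; y)$ and $\Phi_{N}(\cdot \, ; y)$.
	Again $m \leq e^{-M_{1}}$ and $\E [ m ] \geq z$, and now $|h| \leq e^{M_{3}} \Psi(N)$ by (A3).
\end{proof}

\begin{remark}[Stable priors]
	Let $\mu_{0}$ be the law of the series in Theorem \ref{thm:series}, and let $i \in \{ 2, 3 \}$.
	If $2 M_{i, r}(t) - M_{1, r}(t) \leq c + p \log (1 + t)$ for some $c \in \R$ and $0 < p < \alpha$, then $S_{1, i, r} \leq e^{c} \, \E [ (1 + \| u \|_{\UU})^{p} ] < \infty$.
	Theorem \ref{thm:data} or \ref{thm:misfit}, respectively, then applies to this heavy-tailed prior.
\end{remark}

\begin{remark}[Weaker hypotheses]
	Because $\E [ m ] \geq \frac{1}{2} Z(y)$, Theorem \ref{thm:misfit} needs no local bound on $\Phi_{N}$ if its constant is multiplied by $\sqrt{2}$.
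	Under (A2) the local bound on $\Phi$ can be dropped too: comparing $y$ with $0$ shows that $\E [ \exp ( - \Phi(u; 0) - r e^{M_{2}} ) ] > 0$ can serve as $z$.
\end{remark}

As in \citet{Sullivan:2017a}, the Lipschitz constants depend on the prior through a lower bound on the normalising constant.
The final example shows that some dependence on the prior beyond $S_{1, 2, r}$ is unavoidable, and that Lemma \ref{lem:key} is sharp.

\begin{example}
	Let $\UU = \YY = \R$ and $\Phi(u; y) \defeq u \sin y + |u| + 2 \log (1 + |u|)$.
	Then (A0)--(A2) hold with $M_{2, r}(t) = \log (1 + t)$ and $M_{1, r} = 2 M_{2, r}$, so $S_{1, 2, r} = 1$ for every prior.
	Let $\mu_{0}$ be uniform on $\{ -a, a \}$, where $a > 0$, and put $s \defeq a \sin y$.
	By \eqref{eq:affinity},
	\[
		\dH \bigl( \mu^{0}, \mu^{y} \bigr)^{2} = 2 - \frac{2 \cosh (s / 2)}{\sqrt{\cosh s}} = \frac{s^{2}}{4} + O(s^{4})
		\quad \text{as $y \to 0$.}
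	\]
	The Lipschitz constant of $y \mapsto \mu^{y}$ is therefore at least $a / 2$, which is unbounded in $a$.
	Moreover $h^{2} = s^{2}$ on the support of $\mu_{0}$, so the factor $\frac{1}{4}$ in Lemma \ref{lem:key} cannot be reduced.
\end{example}

\begin{thebibliography}{99}

\bibitem[Aliprantis and Border(2006)]{AliprantisBorder:2006}
C.~D. Aliprantis and K.~C. Border.
\emph{Infinite Dimensional Analysis: A Hitchhiker's Guide}.
Springer, third edition, 2006.

\bibitem[Cui and Tong(2022)]{CuiTong:2022}
T.~Cui and X.~T. Tong.
A unified performance analysis of likelihood-informed subspace methods.
\emph{Bernoulli}, 28, 2022. arXiv:2101.02417.

\bibitem[Cvetkovi\'c and Lie(2025)]{CvetkovicLie:2025}
N.~Cvetkovi\'c and H.~C. Lie.
Upper and lower bounds for local Lipschitz stability of Bayesian posteriors, 2025. arXiv:2505.23541.

\bibitem[Dashti and Stuart(2017)]{DashtiStuart:2017}
M.~Dashti and A.~M. Stuart.
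The Bayesian approach to inverse problems.
In \emph{Handbook of Uncertainty Quantification}. Springer, 2017. arXiv:1302.6989.

\bibitem[Dunkl and Williams(1964)]{DunklWilliams:1964}
C.~F. Dunkl and K.~S. Williams.
A simple norm inequality.
\emph{Amer. Math. Monthly}, 71:53--54, 1964.

\bibitem[Hosseini(2017)]{Hosseini:2017}
B.~Hosseini.
Well-posed Bayesian inverse problems with infinitely divisible and heavy-tailed prior measures.
\emph{SIAM/ASA J. Uncertain. Quantif.}, 5(1):1024--1060, 2017.

\bibitem[Kallenberg(2002)]{Kallenberg:2002}
O.~Kallenberg.
\emph{Foundations of Modern Probability}.
Springer, second edition, 2002.

\bibitem[Kalton et~al.(1984)Kalton, Peck, and Roberts]{KaltonPeckRoberts:1984}
N.~J. Kalton, N.~T. Peck, and J.~W. Roberts.
\emph{An $F$-space Sampler}.
Cambridge University Press, 1984.

\bibitem[Latz(2020)]{Latz:2020}
J.~Latz.
On the well-posedness of Bayesian inverse problems.
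\emph{SIAM/ASA J. Uncertain. Quantif.}, 8, 2020. arXiv:1902.10257.

\bibitem[Linde(1986)]{Linde:1986}
W.~Linde.
\emph{Probability in Banach Spaces: Stable and Infinitely Divisible Distributions}.
Wiley, 1986.

\bibitem[Nolan(2020)]{Nolan:2020}
J.~P. Nolan.
\emph{Univariate Stable Distributions: Models for Heavy Tailed Data}.
Springer, 2020.

\bibitem[Sanz-Alonso et~al.(2023)Sanz-Alonso, Stuart, and Taeb]{SanzAlonso:2023}
D.~Sanz-Alonso, A.~M. Stuart, and A.~Taeb.
\emph{Inverse Problems and Data Assimilation}.
Cambridge University Press, 2023. arXiv:1810.06191.

\bibitem[Sprungk(2020)]{Sprungk:2020}
B.~Sprungk.
On the local Lipschitz stability of Bayesian inverse problems.
\emph{Inverse Problems}, 36, 2020. arXiv:1906.07120.

\bibitem[Stuart(2010)]{Stuart:2010}
A.~M. Stuart.
Inverse problems: a Bayesian perspective.
\emph{Acta Numer.}, 19:451--559, 2010.

\bibitem[Sullivan(2017a)]{Sullivan:2017a}
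T.~J. Sullivan.
Well-posed Bayesian inverse problems and heavy-tailed stable quasi-Banach space priors.
\emph{Inverse Probl. Imaging}, 11(5):857--874, 2017a. arXiv:1605.05898.

\bibitem[Sullivan(2017b)]{Sullivan:2017b}
T.~J. Sullivan.
Well-posedness of Bayesian inverse problems in quasi-Banach spaces with stable priors, 2017b. arXiv:1710.05610.

\bibitem[Westermann and Zech(2023)]{WestermannZech:2023}
J.~Westermann and J.~Zech.
Measure transport via polynomial density surrogates, 2023. arXiv:2311.04172.

\end{thebibliography}

\end{document}
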